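\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\title[Two-sided information at all rates]{The mutual information between two functions of weakly correlated binary strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The weak form of the Courtade--Kumar inequality bounds the mutual information between one bit computed from the input of a binary symmetric channel and one bit computed from its output. We solve the corresponding problem at every pair of rates, for all correlations below an absolute constant: it is optimal to process the coordinates separately by binary symmetric channels. In this range, this determines the error exponent for testing against independence when both terminals are compressed. The same formula is proved at every noise level when one of the rates is close to maximal. A main tool is a sharp lower bound for mutual information on the Hamming cube in terms of the spectrum of a covariance matrix.
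\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $X\sim_\rho Y$ if $(X_i,Y_i)$, $1\le i\le n$, are independent pairs of uniform signs with $\E X_iY_i=\rho$. Pichler, Piantanida, and Matz \cite{PPM18}, following \cite{AGKN13}, proved that all Boolean functions $f,g$ satisfy
\begin{equation}\label{eq:onebit}
I(f(X);g(Y))\le I(X_1;Y_1).
\end{equation}
Durcik, Fraccaroli, and Roos \cite{DFR26} strengthened \eqref{eq:onebit} to the weak Hellinger inequality conjectured in \cite{ABCNJ17}. Replacing $g(Y)$ by $Y$ gives the Courtade--Kumar and Hellinger conjectures, proofs of which have now appeared in \cite{CGJLMNW26,KT26,MB26,KS26} and \cite{OAI26}, respectively.

The question behind \eqref{eq:onebit} is how much information two separately computed summaries of $X$ and $Y$ can share, and it makes sense for summaries of any length. If only $X$ is summarized, the answer at positive rates follows from Mrs.\ Gerber's lemma \cite{WZ73,CT14}. If both strings are summarized, the question goes back to Ahlswede and Csisz\'ar \cite{AC86} and Han \cite{Han87}. It is equivalent to testing against independence with two compressed terminals, and to a problem in pattern recognition \cite{WO08}; see \cite{PPM22}, where it is called biclustering. The lower and upper bounds in \cite{Han87,WO08,PPM22} do not appear to match for binary strings, according to the numerical evidence in \cite{PPM22}. Pichler \cite{Pic26} recently evaluated the lower bound. To our knowledge, no matching upper bound was known for any $0<|\rho|<1$ when both strings are compressed at positive rates.

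We call finite-valued random variables $U,V$ \emph{statistics} of $X,Y$ if $U-X-Y-V$ is a Markov chain. This includes $U=f(X)$, $V=g(Y)$. Logarithms are natural. Put
\[
\psi(x)=\sum_{m\ge1}\psi_mx^m,\qquad \psi_m=\frac1{2m(2m-1)},\qquad 0\le x\le1,
\]
so that $I(X_1;Y_1)=\psi(\rho^2)$ and $\psi(1)=\log2$. Passing the coordinates of $X$ and $Y$ through binary symmetric channels with correlations $\sqrt s$ and $\sqrt{s'}$ gives
\[
I(U;X)=n\psi(s),\qquad I(V;Y)=n\psi(s'),\qquad I(U;V)=n\psi(\rho^2ss').
\]
Different coordinates may use different parameters. Accordingly, let $\Theta_\rho$ be the least concave function on $[0,\log2]^2$ such that
\[
\Theta_\rho(\psi(s),\psi(s'))\ge\psi(\rho^2ss')\qquad\text{for all }s,s'\in[0,1].
\]

\begin{theorem}[High noise, all rates]\label{thm:main}
There is an absolute constant $\rho_0>0$ with the following property. Let $|\rho|\le\rho_0$ and $R_1,R_2\in[0,\log2]$. For all $n\ge1$ and all statistics $U,V$ of $X\sim_\rho Y$ with $I(U;X)\le nR_1$ and $I(V;Y)\le nR_2$,
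\begin{equation}\label{eq:main}
I(U;V)\le n\,\Theta_\rho(R_1,R_2).
\end{equation}
\end{theorem}

\begin{theorem}[All noise levels, one high rate]\label{thm:high}
For every $|\rho|<1$ and $R_0>0$ there is $\eta>0$ such that the conclusion of Theorem \ref{thm:main} holds whenever $R_1\ge R_0$ and $R_2\ge\log2-\eta$.
\end{theorem}

These bounds are sharp also for deterministic functions. By the coding theorem of \cite{Han87,PPM22}, for every $\varepsilon>0$ there are $n$ and functions $f,g$, with at most $e^{n(R_1+\varepsilon)}$ and $e^{n(R_2+\varepsilon)}$ values, such that $I(f(X);g(Y))\ge n(\Theta_\rho(R_1,R_2)-\varepsilon)$. By the equivalence in \cite{PPM22}, it follows that in the stated ranges $\Theta_\rho(R_1,R_2)$ is the optimal type II error exponent for testing $X\sim_\rho Y$ against independence from messages of rates $R_1,R_2$.

Equal rates give the $k$-bit form of \eqref{eq:onebit}.

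\begin{corollary}\label{cor:kbit}
Let $0<|\rho|\le\rho_0$. For all $n,k$ and all $f,g:\{-1,1\}^n\to\{-1,1\}^k$,
\[
I(f(X);g(Y))\le\beta(\rho)\,k\,I(X_1;Y_1),\qquad
\beta(\rho)=\max_{0<s\le1}\frac{\psi(\rho^2s^2)\log2}{\psi(\rho^2)\psi(s)},
\]
and $\beta(\rho)$ is the best constant independent of $n$ and $k$.
\end{corollary}

Since $\psi'(1-)=\infty$, we have $\beta(\rho)>1$. As $\rho\to0$ it tends to $\max_s s^2\log2/\psi(s)\approx1.0063$. Thus coordinate projections are not optimal for large $k$, but at high noise they lose less than one percent. For the one-sided problem the corresponding limit is $2\log2\approx1.39$; see \cite{CT14}.

We have not computed $\rho_0$, and we do not know whether \eqref{eq:main} holds for all $\rho$ and all rates. At low noise we can show that projections are asymptotically optimal. Here $H_2$ is the binary entropy in bits.

\begin{proposition}\label{prop:low}
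Let $\rho=1-2\delta$. As $\delta\to0$, uniformly in $n,U,V$,
\[
I(U;V)\le\big(1-(1-o(1))H_2(\delta)\big)\,\frac{I(U;X)+I(V;Y)}2 .
\]
\end{proposition}

The theorems reduce to a family of linear inequalities, stated in \S\ref{sec:lagr}. When neither multiplier is small, we reveal common coordinates of $X$ and $Y$ at random times. This bounds $I(U;V)$ by the eigenvalues of two covariance matrices, with an error controlled by the deficit in the spectral inequality of Lemma \ref{lem:spectral}; see \S\ref{sec:large}. When a multiplier is small, we use induction on $n$ and hypercontractivity; see \S\ref{sec:small}. The reduction is carried out in \S\ref{sec:reduction}.

Several ingredients have precedents. Conditioning on a variable that makes the sources independent underlies the outer bound of Wagner and Anantharam \cite{WA08}. Kang and Ulukus \cite{KU06} used maximal correlation in converses for distributed source coding. Revealing random coordinates is the pinning technique of \cite{Mon08,RT12}. The separation of even and odd parts in Lemma \ref{lem:moments} appears for $n=1$ in \cite{Pic26}. For the different problem of distributed lossy compression, the regime of low distortion is studied in \cite{Low26}.

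\subsection*{Statement on use of AI}
This note was written by an AI system. The proofs use no computer calculations and have not been formally verified.

\section{A Lagrangian inequality}\label{sec:lagr}

The case $\rho=0$ is trivial and $Y$ may be replaced by $-Y$, so we assume $0<\rho<1$. For $\lambda,\mu\ge0$ let
\[
M=\max_{s,s'\in[0,1]}\big(\psi(\rho^2ss')-\lambda\psi(s)-\mu\psi(s')\big)\ge0 .
\]
We study the assertion that, for all $n$ and all statistics $U,V$ of $X\sim_\rho Y$,
\begin{equation}\label{eq:L}
I(U;V)\le\lambda I(U;X)+\mu I(V;Y)+nM .
\end{equation}

\begin{proposition}\label{prop:large}
There is an absolute constant $C_0$ such that \eqref{eq:L} holds if $\rho\le\frac12$ and $\min(\lambda,\mu)\ge C_0\rho^3$.
\end{proposition}

\begin{proposition}\label{prop:small}
\textup{(i)} For all $\rho,\gamma\in(0,1)$ there is $\varepsilon>0$ such that \eqref{eq:L} holds if $\lambda\le(1-\gamma)\rho^2$ and $\mu\le\varepsilon\rho^2$.

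\textup{(ii)} There are absolute constants $\rho_1,\varepsilon_1>0$ such that \eqref{eq:L} holds for all $\lambda\ge0$ if $\rho\le\rho_1$ and $\mu\le\varepsilon_1\rho^2$.
\end{proposition}

The rest of this section contains the lemmas needed for the proofs. For a statistic $U$ and a set $K$ of coordinates with $i\notin K$, define
\[
a_i=\E[X_i\mid U],\qquad a_i^K=\E[X_i\mid U,X_K],\qquad \Sigma_{ij}=\E a_ia_j,\qquad \sigma_i=\Sigma_{ii}.
\]
Then $I(U;X_i\mid X_K)=\E\psi((a_i^K)^2)$. The covariance matrix of $(X_i-a_i)_i$ is $\mathrm{Id}-\Sigma$, so the eigenvalues of $\Sigma$ lie in $[0,1]$. Put
\[
D=I(U;X)-\tr\psi(\Sigma),\qquad d_i=\Var(a_i^2)+\E(a_i^K-a_i)^2,
\]
where in $d_i$ the set $K$ is a uniformly random subset of the coordinates other than $i$. For $V$ we write $b_i,\tau_i$ in place of $a_i,\sigma_i$, and mark the other quantities with a prime.

\begin{lemma}[Spectral inequality]\label{lem:spectral}
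Every statistic satisfies $I(U;X)\ge\tr\psi(\Sigma)$. More precisely,
\[
\sum_i d_i\le30D .
\]
\end{lemma}

This is an analogue for the cube of the Gaussian bound $I(U;X)\ge-\frac12\log\det(\mathrm{Id}-\Sigma)$. Products of binary symmetric channels give equality.

\begin{proof}
Let $\hat a_i=\E[X_i\mid U,X_1,\dots,X_{i-1}]$ and $\Delta_i=\E(\hat a_i-a_i)^2$, so that $\E\hat a_i^2=\sigma_i+\Delta_i$. The chain rule and the convexity of $\psi(x)-x^2/12$ give
\begin{equation}\label{eq:chain}
I(U;X)=\sum_i\E\psi(\hat a_i^2)\ge\sum_i\Big(\psi(\sigma_i+\Delta_i)+\frac1{12}\Var(\hat a_i^2)\Big).
\end{equation}

Fix $0<x<1$. Let $\Sigma_{<i}$ be the leading block of $\Sigma$ of size $i-1$, and set
\[
v=(\Sigma_{ij})_{j<i},\qquad z=(\mathrm{Id}-x^2\Sigma_{<i})^{-1}v,\qquad q_i=z\cdot v\ge0 .
\]
The variable $Z=\sum_{j<i}z_j(X_j-a_j)$ satisfies
\[
\E(\hat a_i-a_i)Z=\E(X_i-a_i)Z=-q_i,\qquad \E Z^2=z\cdot(\mathrm{Id}-\Sigma_{<i})z\le q_i .
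\]
Hence $q_i\le\Delta_i$ by Cauchy--Schwarz. Taking successive Schur complements,
\begin{align*}
-\log\det(\mathrm{Id}-x^2\Sigma)&=-\sum_i\log(1-x^2\sigma_i-x^4q_i)\\
&\le\sum_i\Big(-\log\big(1-x^2(\sigma_i+\Delta_i)\big)-(x^2-x^4)\Delta_i\Big).
\end{align*}
Now integrate, using $\psi(s)=-\int_0^1\log(1-x^2s)\,\frac{\mathrm dx}{2x^2}$. This gives $\tr\psi(\Sigma)\le\sum_i(\psi(\sigma_i+\Delta_i)-\Delta_i/3)$. By \eqref{eq:chain},
\[
D\ge\sum_i\Big(\frac{\Delta_i}3+\frac{\Var(\hat a_i^2)}{12}\Big).
\]

Since $\Var(a_i^2)\le2\Var(\hat a_i^2)+8\Delta_i$, we get $\sum_i\Var(a_i^2)\le24D$. Also $\sum_i\Delta_i\le3D$ for every ordering of the coordinates. Order them by independent uniform labels in $[0,1]$. If the label of $i$ exceeds $\frac12$, its predecessors include the uniformly random set $K$ of coordinates with labels below $\frac12$. Since $\E(a_i^K-a_i)^2$ increases with $K$, averaging gives $\sum_i\E(a_i^K-a_i)^2\le6D$.
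\end{proof}

Next fix $i$, drop it from $a_i,b_i,\sigma_i,\tau_i$, and let $S,S'$ be the other coordinates of $X,Y$. Let $P_{q,r}$, with expectation $\E_{q,r}$, be the law under which $X_i\sim_qY_i$ and, independently, $S\sim_rS'$. The channels generating $U$ and $V$ are kept fixed, so $a$ and $b$ do not depend on $q,r$. Let $T_r$ be the noise operator, which multiplies the Fourier coefficient at a set $L$ by $r^{|L|}$. For $m\ge1$ and $\nu\in\{0,1\}$ define
\[
A_{m,\nu}=\E[a^mX_i^\nu\mid S]-\mathbf 1_{\{m+\nu\text{ even}\}}\,\E a^{m+\nu},\qquad
\omega_K=|a^K-a|+|a^2-\sigma|,
\]
and define $B_{m,\nu}$, $\omega_K'$ in the same way from $V$.

\begin{lemma}\label{lem:moments}
With $l=\lceil m/2\rceil$,
\begin{equation}\label{eq:moments}
\E_{q,r}(ab)^m=q^{2l-m}\,\E a^{2l}\,\E b^{2l}+\sum_{\nu=0,1}q^\nu\,\E[A_{m,\nu}T_rB_{m,\nu}].
\end{equation}
For $p\ge1$ and $i\notin K$,
\begin{equation}\label{eq:Abound}
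\|\E[A_{m,\nu}\mid X_K]\|_p\le2m\|\omega_K\|_p,\qquad \|\E[A_{1,0}\mid X_K]\|_2\le\|a^K-a\|_2 .
\end{equation}
The functions $A_{1,0},A_{1,1},A_{2,0}$ have mean zero, and $\E A_{1,0}X_j=\Sigma_{ij}$ for $j\ne i$.
\end{lemma}

\begin{proof}
We have $\E[a^m\mid X]=\sum_\nu X_i^\nu\,\E[a^mX_i^\nu\mid S]$ and $\E a^mX_i^\nu=\E a^{m+\nu}$. Together with the Markov property this gives \eqref{eq:moments}. The last sentence is immediate from the definitions.

For \eqref{eq:Abound}, note that $\E[a^mX_i^\nu\mid X_K]=\E[a^m(a^K)^\nu\mid X_K]$ and $\E[a^K\mid X_K]=0$. The variable $a^m(a^K)^\nu$ is within $m\omega_K$ of $\sigma^j$ if $m+\nu=2j$, and within $m\omega_K$ of $\sigma^ja^K$ if $m+\nu=2j+1$. Take conditional expectations; in the even case, centering costs a factor of at most $2$. Finally, $\E[A_{1,0}\mid X_K]=\E[a-a^K\mid X_K]$.
\end{proof}

The last lemma is the scalar form of Mrs.\ Gerber's lemma \cite{WZ73}, with a remainder.

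\begin{lemma}\label{lem:gerber}
Let $c,s\in[0,1]$, and let $\xi$ be a random variable in $[0,1]$ with $\E\psi(\xi)\le\psi(s)$. Then $\E\xi\le s$ and
\[
\E\psi(c\xi)\le\psi(cs)-\tfrac12c(1-c)(s-\E\xi).
\]
\end{lemma}

\begin{proof}
The first claim is Jensen's inequality. Let $h(x)=\psi(cx)-\frac12c(1-c)x$. The ratios of the coefficients of $h$ to those of $\psi$ form the nonincreasing sequence $c^2,c^2,c^3,\dots$. The quotient $h'(x)/\psi'(x)$ is the average of this sequence with weights proportional to $m\psi_mx^{m-1}$, so it is nonincreasing in $x$. Thus $h\circ\psi^{-1}$ is concave and nondecreasing, and $\E h(\xi)\le h(s)$.
\end{proof}

\section{Proof of Proposition \ref{prop:large}}\label{sec:large}

In this section $\rho\le\frac12$, and all constants, including implied ones, are absolute.

\subsection{Revealing coordinates}
Let $\xi_1,\dots,\xi_n$ be uniform on $[0,1]$, independent of each other and of $X$. Set $Y_i=X_i$ if $\xi_i\le\rho$, and let $Y_i$ be a fresh uniform sign otherwise. For $0\le t\le\rho$ put
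\[
J_t=\{i:\xi_i\le t\},\qquad W_t=(J_t,X_{J_t}),\qquad r=r_t=\frac{\rho-t}{1-t},\qquad w(t)=\frac{2(\rho-t)}{\rho^2}.
\]
Call the coordinates outside $J_t$ free. Given $W_t$, they are $r_t$-correlated, and $U,V$ are statistics of them. If $Q$ is a quantity attached to a pair of statistics, evaluate it for this conditioned pair and put
\[
\langle Q\rangle_t=\frac{\E_{W_t}Q}{1-t}.
\]
Sums inside the brackets run over the free coordinates, so $\langle\sum_i1\rangle_t=n$. We use the identities
\[
\frac{\mathrm d}{\mathrm dt}\E F(J_t)=\frac1{1-t}\,\E\sum_{i\notin J_t}\big(F(J_t\cup\{i\})-F(J_t)\big),\qquad \frac{\mathrm dr_t}{\mathrm dt}=-\frac{1-r_t}{1-t},
\]
the first of which holds for any set function $F$.

They show that the derivative of $I(U;X\mid W_t)$ is $-\langle\sum_iI(U;X_i)\rangle_t$. Integrating the derivative of $\rho^{-2}(\rho-t)^2\langle I(U;X)\rangle_t$, we obtain
\begin{align}
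I(U;X)&=\int_0^\rho w(t)\Big\langle\Big(1-\frac r2\Big)I(U;X)+\frac r2\sum_iI(U;X_i)\Big\rangle_t\mathrm dt\notag\\
&\ge\int_0^\rho w(t)\Big\langle\Big(1-\frac r2\Big)\tr\psi(\Sigma)+\frac r2\sum_i\psi(\sigma_i)+\frac34D\Big\rangle_t\mathrm dt.\label{eq:rate}
\end{align}
The same holds for $V$.

The function $I(U;V\mid W_t)$ equals $I(U;V)$ at $t=0$ and vanishes at $t=\rho$. It is smooth, because the support of the joint law of two statistics is the same for all correlations in $(-1,1)$. Differentiating it gives
\begin{equation}\label{eq:flow}
I(U;V)=\int_0^\rho\Big\langle\sum_i\Lambda_i\Big\rangle_t\mathrm dt,
\end{equation}
where, with $I_{q,r}$ denoting information under $P_{q,r}$,
\[
\Lambda_i=I_{r,r}(U;V)-I_{1,r}(U;V\mid X_i)+(1-r)\,\partial_qI_{q,r}(U;V)\big|_{q=r}.
\]

\subsection{The contribution of one coordinate}
Define
\[
\chi_r(x)=\sum_{l\ge1}\Big(\frac{r^{2l-1}}{2l-1}-\frac{r^{2l}}{2l}\Big)x^l,\qquad \Omega_i=\sum_{j\ne i}\Sigma_{ij}\Sigma'_{ij}.
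\]

\begin{lemma}\label{lem:Lambda}
For $0\le r\le\frac12$ we have $|\Omega_i|\le C(d_i+d_i')$ and
\[
\Lambda_i\le\chi_r(\sigma_i\tau_i)+r\Omega_i+Cr^2(d_i+d_i').
\]
\end{lemma}

\begin{proof}
The law $P_{q,r}$ is affine in $q$, and the laws of $U$ and of $V$ do not depend on $q$. Hence the first and last terms of $\Lambda_i$ add up to $\E_{1,r}\log\frac{P_{r,r}(U,V)}{P(U)P(V)}$. Since $P(U\mid X_i)=P(U)(1+aX_i)$, and likewise for $V$,
\[
\Lambda_i=\E_{1,r}\log(1+rab)+\E_{1,r}\log\frac{P_{r,r}(U,V)(1+aX_i)(1+bX_i)}{(1+rab)P_{1,r}(U,V\mid X_i)}.
\]
Applying $\log y\le y-1$ to the second term gives
\begin{equation}\label{eq:Lambda}
\Lambda_i\le\E_{1,r}\log(1+rab)+(1-r)\,\E_{r,r}\frac{ab}{1+rab}.
\end{equation}

Write $\bar d=d_i+d_i'$ and $x=\sigma\tau$. Squaring \eqref{eq:Abound} with $p=2$ and averaging over a uniform $K$ gives
\[
\sum_L2^{-|L|}\widehat{A_{m,\nu}}(L)^2\le8m^2d_i ,
\]
and likewise for $B_{m,\nu}$. In particular $\Omega_i=O(\bar d)$. Moreover, the Fourier levels $|L|\ge j$ contribute at most $4m^2(2r)^j\bar d$ in absolute value to $\E[A_{m,\nu}T_rB_{m,\nu}]$. Also $0\le\E a^{2l}-\sigma^l\le\binom l2\Var(a^2)$. Lemma \ref{lem:moments} therefore gives
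\[
\E_{q,r}(ab)^m=q^{2l-m}x^l+O(m^2\bar d),\qquad l=\lceil m/2\rceil .
\]
By its last sentence, it also gives the sharper estimates
\begin{gather*}
\E_{1,r}\,ab=x+O(r\bar d),\qquad \E_{r,r}(ab)^2=x+O(r\bar d),\\
\E_{r,r}\,ab=rx+r\Omega_i+O(r^2\bar d).
\end{gather*}
Expand \eqref{eq:Lambda} in powers of $ab$. The first expectation is $\chi_r(x)+O(r^2\bar d)$. In the second, the main terms for $m=2l-1$ and $m=2l$ cancel, leaving $r\Omega_i+O(r^2\bar d)$.
\end{proof}

\subsection{Comparing different times}
The derivative of $(1-t)\psi(r_t^2x)$ in $t$ is $-\chi_{r_t}(x)$. Hence the functions
\[
e_t(x)=\chi_{r_t}(x)-w(t)\psi(\rho^2x)
\]
satisfy $\int_0^\rho e_t(x)\,\mathrm dt=0$. From
\begin{equation}\label{eq:rw}
r_t=\tfrac12\rho^2w(t)+O(\rho^3w(t)),\qquad r_t^2=O(\rho^3w(t))
\end{equation}
and the power series, we get $\|e_t\|_{C^2[0,1]}\le C\rho^3w(t)$.

We claim that for $h\in C^2[0,1]$,
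\begin{equation}\label{eq:drift}
\Big|\Big\langle\sum_ih(\sigma_i\tau_i)\Big\rangle_t-\Big\langle\sum_ih(\sigma_i\tau_i)\Big\rangle_\rho\Big|\le C\|h\|_{C^2}\langle D+D'\rangle_t .
\end{equation}
The $i$th term in each bracket is an expectation conditioned on $i$ being free at the time in question, and in both cases we may condition on $\xi_i>\rho$. Condition also on $W_t$. The set $K=J_\rho\setminus J_t$ contains each of the other free coordinates independently with probability $r_t\le\frac12$. Passing to time $\rho$ replaces $\sigma_i$ by $\sigma_i^K=\E[(a_i^K)^2\mid X_K]$. We have
\begin{gather*}
0\le\E\sigma_i^K-\sigma_i=\E(a_i^K-a_i)^2\le d_i,\\
\E(\sigma_i^K-\sigma_i)^2\le\E\big((a_i^K)^2-\sigma_i\big)^2\le8d_i,
\end{gather*}
and likewise for $\tau_i$. Taylor's formula for $(\sigma,\tau)\mapsto h(\sigma\tau)$ and Lemma \ref{lem:spectral} prove \eqref{eq:drift}.

Apply \eqref{eq:drift} with $h=e_t$ and integrate in $t$. The terms at time $\rho$ integrate to zero. Combining this with \eqref{eq:flow}, \eqref{eq:rw}, and Lemmas \ref{lem:spectral} and \ref{lem:Lambda}, we obtain
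\begin{equation}\label{eq:upper}
I(U;V)\le\int_0^\rho w(t)\big\langle\Gamma+C\rho^3(D+D')\big\rangle_t\,\mathrm dt,
\end{equation}
where
\[
\Gamma=\sum_i\Big(\psi(\rho^2\sigma_i\tau_i)+\frac{\rho^2}2\Omega_i\Big)
=\frac{\rho^2}2\tr(\Sigma\Sigma')+\sum_{l\ge2}\psi_l\rho^{2l}\sum_i\sigma_i^l\tau_i^l .
\]

\subsection{Passing to eigenvalues}
Let $\kappa_j,\kappa_j'$ be the eigenvalues of $\Sigma,\Sigma'$ in decreasing order. By Jensen's inequality, $\sigma_i^l\le(\Sigma^l)_{ii}$. The spectral decompositions express $\sum_i(\Sigma^l)_{ii}(\Sigma'^l)_{ii}$ as $\sum_{j,k}P_{jk}(\kappa_j\kappa_k')^l$ for a doubly stochastic matrix $P$. The trace of $\Sigma\Sigma'$ has the same form with $l=1$. By Birkhoff's theorem and the rearrangement inequality, such a sum is at most $\sum_j(\kappa_j\kappa_j')^l$. Thus, if there are $n'$ free coordinates,
\[
\Gamma\le\sum_j\psi(\rho^2\kappa_j\kappa_j')\le\lambda\tr\psi(\Sigma)+\mu\tr\psi(\Sigma')+n'M .
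\]
Applying the definition of $M$ to the diagonal entries instead, and using the bound on $\Omega_i$,
\[
\Gamma\le\lambda\sum_i\psi(\sigma_i)+\mu\sum_i\psi(\tau_i)+n'M+C\rho^2(D+D').
\]
Average these two bounds with weights $1-r/2$ and $r/2$, and insert the result in \eqref{eq:upper}. By \eqref{eq:rate},
\begin{multline*}
I(U;V)-\lambda I(U;X)-\mu I(V;Y)-nM\\
\le\int_0^\rho w(t)\Big\langle C\rho^3(D+D')-\frac34(\lambda D+\mu D')\Big\rangle_t\mathrm dt .
\end{multline*}
Since $D,D'\ge0$, the proposition follows with $C_0=4C/3$.\qed

\section{Proof of Proposition \ref{prop:small}}\label{sec:small}

In this section $c,C>0$ depend only on $\rho$. They can be chosen to be absolute when $\rho\le\frac12$.

\subsection{Removing one coordinate}\label{sec:induction}
We use the notation of Lemma \ref{lem:moments} with $i=1$. Let $W$ be generated from $(X_1,Y_1)$ in such a way that $X_1,Y_1$ are independent given $W$. Define
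\begin{align*}
F_W&=I(U;V)-I(U;V\mid W)=I(U;W)+I(V;W)-I(U,V;W),\\
R_W&=I(U;X)-I(U;S\mid W)=I(U;W)+I(U;X_1\mid W,S),
\end{align*}
and define $R_W'$ likewise from $V$. Given $W$, the variables $U,V$ are statistics of $S\sim_\rho S'$. For $n=0$ we have $I(U;V)=0$. By induction, \eqref{eq:L} therefore follows if for every pair of statistics there is some $W$ with
\begin{equation}\label{eq:step}
G_W:=F_W-\lambda R_W-\mu R_W'\le M .
\end{equation}
We will choose between two variables $W$, depending on the pair.

Let $\tilde a=\E[X_1\mid U,S]$ and $\omega=|\tilde a-a|+|a^2-\sigma|$. Define $s$ and $x$ by
\[
\psi(s)=\rho\,\E\psi(a^2)+(1-\rho)\,\E\psi(\tilde a^2),\qquad x=s-\sigma .
\]
Define $\tilde b,\omega',s',x'$ likewise, and put $u=1-\tau$. Since $a=\E[\tilde a\mid U]$, we have $\E\tilde a^{2m}\ge\E a^{2m}$, and hence $\psi(s)\ge\E\psi(a^2)$. We also have
\begin{equation}\label{eq:x}
(1-\rho)\|\tilde a-a\|_2^2\le x,\qquad \Var(a^2)\le24x,\qquad\|\omega\|_2^2\le Cx .
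\end{equation}
The first bound is Jensen's inequality $s\ge\rho\sigma+(1-\rho)\E\tilde a^2$. For the second, Lemma \ref{lem:gerber} and $\psi'\le1$ on $[0,\frac12]$ give
\[
\psi(\sigma/2)+\tfrac1{48}\Var(a^2)\le\E\psi(a^2/2)\le\psi(s/2)\le\psi(\sigma/2)+x/2 .
\]
The third follows from the first two.

Bonami's inequality \cite{OD14} says that $\|T_rB\|_2\le\|B\|_{1+r^2}$. So for $\rho\le r\le1$,
\begin{equation}\label{eq:bonami}
\|T_\rho B\|_2\le\|B\|_{1+r^2},\qquad\text{and}\qquad\|T_\rho B\|_2\le\frac\rho r\|B\|_{1+r^2}\quad\text{if }\E B=0 .
\end{equation}
Finally, with $\alpha=\psi(\tau)/\log2$,
\begin{equation}\label{eq:alpha}
\alpha\ge\frac\tau{2\log2},\qquad 1-\alpha\le Cu\log\frac eu,\qquad1-\alpha\le u^{2/3}.
\end{equation}
The first two bounds follow from the series for $\psi$ and $1-\tau^m\le\min(1,mu)$. The third follows from Tops\o e's inequality $H_2(\delta)\le(4\delta(1-\delta))^{1/\log4}$ \cite{Top01}, with $\delta=(1-\sqrt\tau)/2$.

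\subsection{An erased common bit}
The first choice of $W$ applies when $V$ almost determines $Y_1$.

\begin{lemma}\label{lem:near}
If $u\le cs^C$, then some $W$ satisfies \eqref{eq:step} for all $\lambda,\mu\ge0$.
\end{lemma}

\begin{proof}
With probability $\rho$ let $W=X_1=Y_1$ be a uniform sign. Otherwise let $W=0$ and let $X_1,Y_1$ be independent. Then $R_W=\psi(s)$ and $R_W'=\psi(s')$, so it suffices to show $F_W\le\psi(\rho^2ss')$.

We have $P(w\mid U)=P(w)(1+aw)$ and $P(w\mid V)=P(w)(1+bw)$. The weights $P(w)(1+aw)(1+bw)/(1+\rho ab)$ sum to one over $w$. Using them as a trial distribution for $W$ given $(U,V)$ bounds $I(U,V;W)$ from below, and gives
\[
F_W\le\E\log(1+\rho ab).
\]
Let $p=1+\max(\rho^2,\frac13)<2$. Expand the logarithm and apply Lemma \ref{lem:moments} and \eqref{eq:bonami}. The term $(m,\nu)=(1,0)$ gains a factor $C\rho$ because $B_{1,0}$ has mean zero, and all other terms already contain $\rho^2$. Therefore
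\begin{equation}\label{eq:near}
F_W\le\sum_{l\ge1}\psi_l\rho^{2l}\,\E a^{2l}\,\E b^{2l}+C\rho^2\|\omega\|_2\|\omega'\|_p .
\end{equation}
The sum is the expectation of $\psi(\rho^2a^2b^2)$ with $a$ and $b$ independent. By Lemma \ref{lem:gerber}, applied first to $b^2$ and then to $a^2$, it is at most
\[
\psi(\rho^2ss')-\tfrac12\rho^2(1-\rho^2)(\sigma x'+s'x).
\]
Here $\sigma x'+s'x=sx'+\tau x\ge2\sqrt{s\tau xx'}$.

It remains to estimate $\omega'$. If $u=0$, then $\omega'=0$. Otherwise put $Z=u+1-b^2+2|\tilde b-b|$. Then $0<Z\le6$, and $\E Z\le4u$ because $\E|\tilde b-b|\le\E|Y_1-b|=u$. The second derivative of $y\mapsto\psi(y^2)$ is $1/(1-y^2)$, and $\psi''(y)\ge1/(6(1-y))$. Taylor's formula gives
\[
\E\psi(\tilde b^2)-\E\psi(b^2)\ge\E\frac{(\tilde b-b)^2}{2Z},\qquad
\E\psi(b^2)-\psi(\tau)\ge\E\frac{(b^2-\tau)^2}{12Z};
\]
note that $\tilde b=b$ when $|b|=1$. By the convexity of $\psi$ and \eqref{eq:alpha},
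\[
\E\frac{\omega'^2}Z\le14\big(\E\psi(\tilde b^2)-\psi(\tau)\big)\le\frac{14(\psi(s')-\psi(\tau))}{1-\rho}\le Cx'\log\frac eu .
\]
H\"older's inequality now yields
\[
\|\omega'\|_p^2\le\E\frac{\omega'^2}Z\cdot\|Z\|_{p/(2-p)}\le Cx'u^{(2-p)/p}\log\frac eu .
\]
Together with \eqref{eq:x} and \eqref{eq:near}, this shows
\[
F_W\le\psi(\rho^2ss')-\rho^2\sqrt{xx'}\,\big((1-\rho^2)\sqrt{s\tau}-Cu^c\big).
\]
The last factor is nonnegative under a condition of the stated form.
\end{proof}

\subsection{Revealing one output bit}
The second choice is $W=Y_1$. Then $R_W'=\E\psi(b^2)\ge\psi(\tau)$, and
\[
R_W=\E\psi(\tilde a^2)-\sum_m\psi_m\rho^{2m}\big(\E\tilde a^{2m}-\E a^{2m}\big)\ge\psi(s).
\]
Put $h(y)=\psi(\rho^2y)-\lambda\psi(y)$, and define $L$ by $F_{Y_1}=\psi(\rho^2s)-\rho^2L$. Thus
\begin{equation}\label{eq:G}
G_{Y_1}\le h(s)-\mu\psi(\tau)-\rho^2L .
\end{equation}

\begin{lemma}\label{lem:far}
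We have $L\ge cs^2u$. If $\rho$ is below an absolute constant $\rho_1\le\frac12$ and $s>0$, then also
\begin{equation}\label{eq:far}
L\ge\frac{k_0su}2,\qquad k_0=\min\Big(\frac1{200},\frac s{4\tau u^{1/3}}\Big).
\end{equation}
\end{lemma}

\begin{proof}
We have $F_{Y_1}=I(U;Y_1)-I(U;Y_1\mid V)$. By Lemma \ref{lem:gerber},
\[
I(U;Y_1)=\E\psi(\rho^2a^2)\le\psi(\rho^2s)-\tfrac12\rho^2(1-\rho^2)x .
\]
Let $0\le k\le(1-\rho^2)/4$ and $z=k\rho a$. Use $(1+by)(1+zy)/(2(1+zb))$ as a trial distribution for $Y_1$ given $(U,V)$. The function $y\mapsto\log(1+zy)-zy$ is $2z^2$-Lipschitz on $[-1,1]$, so
\[
I(U;Y_1\mid V)\ge\E\log\frac{1+zY_1}{1+zb}\ge k\rho\,\E a(Y_1-b)-2k^2\rho^2\,\E a^2(1-bY_1).
\]

Let $\zeta=b-\tau Y_1$. Then $\E\zeta=\E\zeta Y_1=0$ and $\|\zeta\|_2^2=\tau u$. Since $\zeta Y_1=u-(1-bY_1)$, also $\|\zeta\|_1\le2u$. Let $\rho N$ be the largest of the norms $\|T_\rho B\|_2$ for the three mean zero functions
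\[
B=\E[\zeta\mid S'],\qquad B=\E[\zeta Y_1\mid S'],\qquad B=\E[\zeta Y_1\mid Y].
\]
Decomposing $\E a\zeta$ as in \eqref{eq:moments}, and using \eqref{eq:Abound} and \eqref{eq:x}, we get
\begin{align*}
\E a(Y_1-b)&=\rho\sigma u-\E a\zeta\ge\rho\sigma u-\rho N\big(\|A_{1,0}\|_2+\rho\|A_{1,1}\|_2\big)\\
&\ge\rho\sigma u-\rho(1+C\rho)N\sqrt x,\\
\E a^2(1-bY_1)&=\sigma u-\E(a^2-\sigma)\zeta Y_1\le\sigma u+C\rho N\sqrt x .
\end{align*}
Since $\sigma u\ge su-x$, these estimates give
\begin{align}
L&\ge k(1-2k)su+\frac{1-\rho^2-2k}2\,x-(1+C\rho)kN\sqrt x\notag\\
&\ge k(1-2k)su-\frac{(1+C\rho)^2k^2N^2}{2(1-\rho^2-2k)}.\label{eq:Lk}
\end{align}
By \eqref{eq:bonami} with $r=1$ we have $N^2\le\tau u$. Taking $k=cs$ proves the first claim.

If $\rho\le\frac12$, then \eqref{eq:bonami} with $r^2=\frac13$ also gives
\[
N^2\le3\|\zeta\|_{4/3}^2\le3\|\zeta\|_1\|\zeta\|_2\le6u\sqrt{\tau u}.
\]
For $u\le\frac1{37}$ this is at most $\tau u\sqrt{37u}$. Hence, for all $u$,
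\[
N^2\le\tau u\min(1,\sqrt{37u})\le\tau u(37u)^{1/3}\le\tfrac{10}3\tau u^{4/3}.
\]
For small $\rho$, \eqref{eq:Lk} with $k=k_0$ now gives
\[
L\ge0.99k_0su-0.51k_0^2N^2\ge0.99k_0su-1.7k_0^2\tau u^{4/3}\ge(0.99-0.425)k_0su .\qedhere
\]
\end{proof}

\subsection{Choosing between the two variables}
We verify \eqref{eq:step}. By Lemma \ref{lem:near} we may assume $u>cs^C$, and we take $W=Y_1$. Setting $s'=1$ in the definition of $M$ gives
\begin{equation}\label{eq:Mlower}
M\ge h(y)-\mu\log2\qquad\text{for }0\le y\le1 .
\end{equation}
Let $s_0>0$ be a threshold, to be chosen below. If $s\ge s_0$, then $L\ge cs_0^C$ by Lemma \ref{lem:far}. So \eqref{eq:G} and \eqref{eq:Mlower} give $G_{Y_1}\le M$ once $\mu/\rho^2$ is small enough in terms of $s_0$. If $s=0$, then $G_{Y_1}\le0$. It remains to treat $0<s<s_0$.

\emph{Part} (i). Since $\psi(y)\le y/2+y^2/5$, we have $h(\gamma)\ge\rho^2\gamma^2/4$. Choose $s_0=\gamma^2/8$ and $\varepsilon\le\gamma^2/8$. Then $G_{Y_1}\le\psi(\rho^2s)\le\rho^2s_0\le M$. This proves (i), and for $\rho\le\frac12$ the resulting $\varepsilon$ depends only on $\gamma$.

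\emph{Part} (ii). We have $h(s)\le(\rho^2-\lambda)\psi(s)$, so $G_{Y_1}\le0$ if $\lambda\ge\rho^2$. By (i) with $\gamma=\frac1{800}$, we may assume $(1-\frac1{800})\rho^2\le\lambda\le\rho^2$.

If $\tau\le\frac12$ and $k_0=\frac1{200}$, then $L\ge s/800$ by \eqref{eq:far}, while $h(s)\le\rho^2s/800$. Thus $G_{Y_1}\le0$.

In the other cases we will have $s<\alpha$. Then \eqref{eq:Mlower} gives $M\ge\alpha M\ge\alpha h(s/\alpha)-\mu\psi(\tau)$. Moreover, since $1-\alpha^{m-1}\le(m-1)(1-\alpha)$ and $(m-1)\psi_m\le\frac1{12}$,
\[
h(s)-\alpha h(s/\alpha)=\sum_{m\ge2}\psi_m(\lambda-\rho^{2m})s^m(\alpha^{1-m}-1)\le\frac{\rho^2s^2(1-\alpha)}{12\alpha(1-s/\alpha)}.
\]
By \eqref{eq:G}, it therefore suffices to show that $s<\alpha$ and
\begin{equation}\label{eq:need}
L\ge\frac{s^2(1-\alpha)}{12\alpha(1-s/\alpha)}.
\end{equation}

Suppose $k_0<\frac1{200}$. Then $s\le\tau/50$, so $s/\alpha\le0.03$. By \eqref{eq:alpha}, the right side of \eqref{eq:need} is at most
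\[
\frac{2\log2}{12\cdot0.97}\cdot\frac{s^2u^{2/3}}\tau\le\frac{s^2u^{2/3}}{8\tau}=\frac{k_0su}2\le L .
\]

Finally suppose $k_0=\frac1{200}$ and $\tau>\frac12$. Then $\alpha>\frac13$ and $L\ge su/400$. Take $s_0\le\frac16$. By \eqref{eq:alpha} and $u>cs^C$, the right side of \eqref{eq:need} is at most $Cs^2u\log(e/s)$. This is at most $su/400$ if $s_0$ is a small enough absolute constant.\qed

\section{Reduction to the Lagrangian inequality}\label{sec:reduction}

Define $\theta$ on $[0,\log2]^2$ by $\theta(\psi(s),\psi(s'))=\psi(\rho^2ss')$. It is continuous, so its concave envelope $\Theta_\rho$ is the infimum of its affine majorants. Since $\theta$ is nondecreasing in each variable, majorants with nonnegative slopes suffice. Thus
\begin{equation}\label{eq:dual}
\Theta_\rho(R_1,R_2)=\inf_{\lambda,\mu\ge0}(\lambda R_1+\mu R_2+M).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
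Let $\rho\le\rho_0=\min(\rho_1,\varepsilon_1/C_0)$. If $\min(\lambda,\mu)\le\varepsilon_1\rho^2$, then \eqref{eq:L} holds by Proposition \ref{prop:small}(ii), after exchanging $X$ and $Y$ if necessary. Otherwise $\min(\lambda,\mu)\ge C_0\rho^3$, and it holds by Proposition \ref{prop:large}. Now apply \eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
By Lemma \ref{lem:gerber}, $\theta(\cdot,\log2)$ is concave. Hence $\Theta_\rho(R_1,R_2)\le\theta(R_1,\log2)$, and in \eqref{eq:dual} we may restrict to pairs with
\[
\lambda R_1+\mu R_2+M\le\theta(R_1,\log2)+\eta^2 .
\]
Since $\psi(\rho^2s)<\rho^2\psi(s)$ for $s>0$, there is $\gamma>0$ with $\theta(R,\log2)\le(1-2\gamma)\rho^2R$ for all $R\in[R_0,\log2]$. Thus $\lambda\le(1-\gamma)\rho^2$ for small $\eta$. Evaluating the affine majorant at $(R_1,\log2-2\eta)$ gives
\[
\mu\eta\le\theta(R_1,\log2)-\theta(R_1,\log2-2\eta)+\eta^2 .
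\]
The right side is $o(\eta)$ uniformly in $R_1$, because $\psi'(1-)=\infty$ and $\psi'(\rho^2)<\infty$. So for small $\eta$, Proposition \ref{prop:small}(i) applies to all these pairs.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kbit}]
Let $2\lambda=2\mu=\max_s\psi(\rho^2s^2)/\psi(s)$. Termwise, $2\psi(\rho^2ss')\le\psi(\rho^2s^2)+\psi(\rho^2s'^2)$, so $M=0$. The bound is \eqref{eq:L} with $I(f(X);X)$ and $I(g(Y);Y)$ at most $k\log2$. For sharpness, apply the coding theorem quoted in \S\ref{sec:intro} with $R_1=R_2=\psi(s)$, where $s$ attains the maximum, and concatenate many copies of the resulting functions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:low}]
Use the induction of \S\ref{sec:induction} with $W=(X_1,Y_1)$ and with $0$ in place of $M$. This choice of $W$ corresponds to the outer bound in \cite{WO08,PPM22}. Put
\[
Q=R_W+R_W'-2F_W=I(V;X_1,Y_1\mid U)+I(U;X_1,Y_1\mid V)
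\]
and $\ell_0=\log(1/\delta)$. Since $R_W+R_W'\le(\sigma+\tau)\log2$, it suffices to prove $Q\ge(1-o(1))\delta\ell_0(\sigma+\tau)$.

By Pinsker's inequality, with $\hat y=\E[Y_1\mid U,V]$,
\[
Q\ge\tfrac12\E(\hat y-\rho a)^2+\tfrac12\E(\hat y-b)^2\ge\tfrac14\E(b-\rho a)^2 .
\]
Hence $\E(a-b)^2\le8Q+8\delta^2\sigma$. The sign $Z=X_1Y_1$ is independent of $(U,X_1)$ and of $(V,Y_1)$, so also
\[
Q\ge I(U,V,X_1;Z)+I(U,V,Y_1;Z).
\]
For every function $\phi$ of $(U,V,X_1)$, the variational formula for relative entropy bounds the first term below by $\delta(\E[\phi\mid Z=-1]-\E(e^\phi-1))$, and likewise for the second. For $\ell>0$ take $\phi=\frac\ell2(a-b)X_1$ and $\phi=\frac\ell2(b-a)Y_1$, respectively. In both cases $e^\phi-1-\phi\le\frac14e^\ell(a-b)^2$. Adding the two bounds gives
\[
Q\ge\delta(1-\delta)\ell(\sigma+\tau)-4\delta e^\ell(Q+\delta^2\sigma).
\]
The choice $e^\ell=1/(\delta\ell_0)$ completes the proof.
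\end{proof}

\begin{remark}
There is an explicit pair of functions that beats coordinate projections. For fixed statistics, $I(U;V)=\frac12\rho^2\tr(\Sigma\Sigma')+O(\rho^3)$ as $\rho\to0$. Let $f=g$ map a point of $\{-1,1\}^{255}$ to the nearest word of the Hamming code, which has $2^{247}$ words. Then $|a_i|=127/128$ for every $i$, so
\[
\tr(\Sigma^2)\ge255\,(127/128)^4\ge255\cdot\tfrac{31}{32}>247 .
\]
Hence $I(f(X);g(Y))>247\,I(X_1;Y_1)$ for all small $\rho\ne0$. In the one-sided problem, shortened Hamming codes already beat projections at eight bits \cite{MB26}; see also \cite{CT14}.
\end{remark}

\end{document}
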